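\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{pbm}[thm]{Problem}
\newtheorem{ex}{Example}[section]

\newcommand{\qed}{\hspace{1em}{$\Box$}\bigskip}
\newcommand{\prf}{{\sc Proof.}$\;$}
\newcommand{\iter}{\mathrm{Iter}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\CH}{\check{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{Why is there a fifth iteration? A parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a continuous function from a closed set $C\subseteq X$ to $X$
which sends $\partial C$ into $C$. Gobbino and Simon proved that it can
be iterated five times if $C$ and $X$ are connected and $X$ is
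paracompact, Hausdorff, locally connected and has trivial first
cohomology.

We give a short proof, based on the parity of the exit time from $C$
and on Urysohn's lemma. Local connectedness is not needed, and
paracompactness can be weakened to normality.

The same argument yields their theorems on functions homotopic to the
identity and on set-valued maps.

\bigskip
\noindent{\bf Mathematics Subject Classification:} 54D05, 37B99, 55N05.

\medskip
\noindent{\bf Key words:} Discrete Viability Theory, exit time, maps
into the circle, \v{C}ech--Alexander cohomology.
\end{abstract}

\section{Introduction}

Suppose that a continuous function $f$ is defined on a closed subset
$C$ of a space $X$, takes values in $X$, and satisfies
$f(\partial C)\subseteq C$. An orbit of $f$ stops as soon as it leaves
$C$. Under the name of Discrete Viability Theory (DVT),
\textsc{M.\ Gobbino} and \textsc{R.\ S.\ Simon}~\cite{GS} studied how
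long an orbit the topology of $C$ and $X$ can guarantee. Connectedness
of both sets gives four steps, and an example on the circle, due to
\textsc{T.\ Wiandt}, shows that it gives no more. The main result
of~\cite{GS} provides a fifth step when $\CH^{1}(X)=0$, and is also
sharp.

We give a simpler proof of this result. It draws on two bodies of
earlier work.
\begin{itemize}
\item \emph{Discrete Viability Theory}. The only previous proof we know
is that of~\cite{GS}. It first establishes four facts about components
and boundaries in locally connected spaces. It then uses two long exact
sequences and strong excision to show that each component of
$X\setminus C$ has connected boundary, and sorts these components into
two families. The variants for homotopies and for set-valued maps
require, respectively, a further lemma on partitions of a square and a
second analysis of relative boundaries. We need none of these steps. We
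do keep from~\cite{GS} the partition of $X$ by exit time, the idea of
contradicting the connectedness of $f(C)$, the path and the square used
for homotopies, and the retraction argument for fixed points. Our
Proposition~\ref{prop:parity} recasts closedness properties found there.

\item \emph{Maps into the circle}. Proving connectedness statements by
taking the logarithm of a circle-valued function is the classical method
of \textsc{K.\ Borsuk}~\cite{borsuk} and
\textsc{S.\ Eilenberg}~\cite{eilenberg}; see also
\cite[Chapter~VI]{cech}. The link between such functions and first
cohomology goes back to \textsc{N.\ Bruschlinsky}~\cite{bru}; see
also~\cite{huber}. Our contribution is to apply this method to the
parity of the exit time.
\end{itemize}

The argument is short enough to be described here. Suppose that no
orbit has five steps, and let $e(x)\in\{0,1\}$ be the parity of the
number of steps that can be made from $x$. One checks that $e$ is
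continuous on $\partial C$ and on $C\cap f(C)$. By Urysohn's lemma,
$e|_{C}$ extends to a function $w:X\to\R$ which is continuous on
$X\setminus\Int(C)$. Then $w$ is continuous on $f(C)$, while
$\exp(2\pi iw)$ is continuous on all of $X$, and so equals
$\exp(2\pi i\theta)$ for a continuous real function $\theta$. Being
continuous and integer-valued, $\theta$ is constant on $C$, and
$w-\theta$ is constant on $f(C)$. Hence $e$ is constant on
$C\cap f(C)$. But this set contains points of both parities.

Section~\ref{sec:statements} contains the statements, which cover all
three theorems of~\cite{GS}, and Section~\ref{sec:proofs} their proofs.
Section~\ref{sec:examples} shows that normality cannot be omitted, and
Section~\ref{sec:open} comments on two questions raised in~\cite{GS}.

\section{Statements}\label{sec:statements}

We write $\Int(A)$ and $\partial A$ for the interior and the boundary of
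a set $A$. A function is \emph{continuous on} $A$ if its restriction to
$A$ is continuous. We often use \emph{pasting}: a function which is
continuous on two relatively closed sets covering $A$ is continuous on
$A$.

A space is \emph{normal} if disjoint closed sets have disjoint
neighborhoods. Paracompact Hausdorff spaces are normal. Urysohn's lemma
says that, given two disjoint closed subsets of a normal space, some
continuous real function on the space equals $0$ on the first and $1$ on
the second. See \cite[Chapters~4 and~5]{kelley} for both facts.

As in~\cite{GS}, $\CH^{1}$ is the first \v{C}ech--Alexander cohomology
group with integer coefficients. Say that an identity involving points
of $Y$ holds \emph{locally} if there is an open cover of $Y$ such that it
holds whenever these points lie in a common member of the cover. By
definition \cite[Chapter~6]{spanier}, $\CH^{1}(Y)=0$ means the following:
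if $\varphi:Y\times Y\to\Z$ satisfies
$\varphi(x,y)+\varphi(y,z)=\varphi(x,z)$ locally, then there is a
function $m:Y\to\Z$ such that $\varphi(x,y)=m(y)-m(x)$ locally. No
continuity is required of $\varphi$ or $m$. Contractible spaces, such as
the square, have $\CH^{1}=0$.

\subsection{DVT for functions}

The two problems below and the sets $C_{n}$, $A_{n}$ come from~\cite{GS}.

\begin{pbm}\label{pbm:map}
Given a topological space $X$, a nonempty closed set $C\subseteq X$, and
a continuous $f:C\to X$ with $f(\partial C)\subseteq C$, bound from below
the number of steps of the longest orbit of $f$.
\end{pbm}

\begin{pbm}\label{pbm:homot}
Do the same when, in addition, there is a continuous
$\Phi:C\times[0,1]\to X$ with $\Phi(x,0)=x$ and $\Phi(x,1)=f(x)$ for all
$x\in C$, and $\Phi(\partial C\times[0,1])\subseteq C$.
\end{pbm}

\begin{defn}\label{defn:map}
Put $C_{0}:=X$, $C_{n+1}:=\{x\in C:\ f(x)\in C_{n}\}$, and
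$$A_{n}:=C_{n}\setminus C_{n+1},\qquad
\iter(f,C,X):=\sup\{n:\ C_{n}\neq\emptyset\}.$$
When $\iter(f,C,X)$ is finite, the \emph{parity} $e:X\to\{0,1\}$ is the
function equal to $0$ on $A_{n}$ for even $n$, and to $1$ on $A_{n}$ for
odd $n$.
\end{defn}

Thus $C_{n}$ consists of the starting points of orbits with $n$ steps.
These sets decrease, $C_{1}=C$, and $f(A_{n+1})\subseteq A_{n}$. If
$k=\iter(f,C,X)$ is finite, then $k\geq1$ and $A_{k}=C_{k}\neq\emptyset$.
Applying $f$ repeatedly to a point of $A_{k}$, we see that
\begin{equation}\label{eq:layers}
\begin{array}{c}
A_{0},\ldots,A_{k}\mbox{ are nonempty and partition }X,\\[2pt]
f(C)\mbox{ meets each of }A_{0},\ldots,A_{k-1}\mbox{ and misses }A_{k}.
\end{array}
\end{equation}
Moreover $e(f(x))=1-e(x)$ for all $x\in C$.

\begin{prop}\label{prop:parity}
In the setting of Problem~\ref{pbm:map}, let $\iter(f,C,X)$ be finite.
Then
\begin{enumerate}
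\item $e$ is continuous on $A_{0}\cup A_{1}\cup A_{2}$;
\item $e$ is continuous on $A_{1}\cup A_{2}\cup A_{3}$;
\item if $\iter(f,C,X)\leq4$, then $e$ is continuous on $C\cap f(C)$ and
on $\partial C$.
\end{enumerate}
\end{prop}

The main theorem is \cite[Theorem~2.7]{GS}, with weaker hypotheses in
statement~(4). There, $X$ is required to be paracompact, Hausdorff and
locally connected.

\begin{thm}\label{thm:maps}
In the setting of Problem~\ref{pbm:map}, the following hold.
\begin{enumerate}
\item $\iter(f,C,X)\geq2$ whenever $\partial C$ is nonempty.
\item $\iter(f,C,X)\geq3$ whenever $X$ is connected.
\item $\iter(f,C,X)\geq4$ whenever $X$ and $C$ are connected.
\item $\iter(f,C,X)\geq5$ whenever $X$ and $C$ are connected, $X$ is
normal, and $\CH^{1}(X)=0$.
\item Suppose that $X\setminus\Int(C)$ retracts onto $\partial C$ and
that every continuous function $C\to C$ has a fixed point. Then $f$ has
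a fixed point, and so $\iter(f,C,X)=+\infty$.
\end{enumerate}
\end{thm}

The next result is \cite[Theorem~2.8]{GS}.

\begin{thm}\label{thm:homot}
In the setting of Problem~\ref{pbm:homot}, $\iter(f,C,X)\geq5$.
\end{thm}

\subsection{DVT for set-valued maps}

Now let $f$ assign a nonempty set $f(x)\subseteq X$ to each point $x$ of
a nonempty closed set $C\subseteq X$. For $T\subseteq C$ we put
$f(T):=\bigcup_{x\in T}f(x)$. The relevant conditions are these.
\begin{description}
\item[\rm(usc)] $\{x\in C:\ f(x)\subseteq U\}$ is open in $C$ for each
open $U\subseteq X$.
\item[\rm(Conn)] All the sets $f(x)$ are connected.
\item[\rm(Bdr-w)] $f(x)$ meets $C$ for each $x\in\partial C$.
\item[\rm(Bdr-s)] $f(\partial C)\subseteq C$.
\end{description}

We use Definition~\ref{defn:map} with
$C_{n+1}:=\{x\in C:\ f(x)\cap C_{n}\neq\emptyset\}$. For $x\in A_{n+1}$,
the set $f(x)$ now meets $A_{n}$ and is contained in
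$A_{0}\cup\dots\cup A_{n}$, so \eqref{eq:layers} remains true. The last
theorem is \cite[Theorem~2.12]{GS}, again with weaker hypotheses in
statement~(4).

\begin{thm}\label{thm:corr}
For a set-valued map $f$, statement~(1) of Theorem~\ref{thm:maps} holds
under (Bdr-w); statements~(2) and~(3) hold under (usc), (Conn) and
(Bdr-w); and statement~(4) holds under (usc), (Conn) and (Bdr-s).
\end{thm}

\section{Proofs}\label{sec:proofs}

\subsection{Topological lemmata}

The first lemma is the classical existence of logarithms. We derive it
directly from the definition of $\CH^{1}$.

\begin{lem}\label{lem:log}
Let $\CH^{1}(Y)=0$, and let $w:Y\to\R$ be any function such that
$g:=\exp(2\pi iw)$ is continuous. Then there is a continuous
$\theta:Y\to\R$ such that $w-\theta$ is integer-valued.
\end{lem}

\prf
Write $w(y)-w(x)=\varphi(x,y)+\delta(x,y)$ with $\varphi(x,y)\in\Z$ and
$\delta(x,y)\in(-1/2,1/2]$. Since $2\pi\delta(x,y)$ is the principal
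argument of $g(y)/g(x)$, we have $|\delta(x,y)|<1/3$ locally. Hence the
integer
$$\varphi(x,y)+\varphi(y,z)-\varphi(x,z)
=\delta(x,z)-\delta(x,y)-\delta(y,z)$$
vanishes locally, and so $\varphi(x,y)=m(y)-m(x)$ locally for some
$m:Y\to\Z$. Put $\theta:=w-m$. For $y$ near $x$ we have
$\theta(y)-\theta(x)=\delta(x,y)$, which tends to $0$ as $y\to x$.
\qed

The second lemma produces the fifth iteration in all three theorems.

\begin{lem}\label{lem:key}
Let $Y$ be normal with $\CH^{1}(Y)=0$, let $K\subseteq Y$ be closed, and
let $P\subseteq K$ and $Z\subseteq Y$ be connected. If
$\varepsilon:K\to\{0,1\}$ is continuous on $\partial K$ and on $K\cap Z$,
then $\varepsilon$ is constant on $P\cap Z$.
\end{lem}

\prf
By Urysohn's lemma, there is a continuous $u:Y\to\R$ which agrees with
$\varepsilon$ on $\partial K$. Put
$$w:=\varepsilon\ \mbox{ on }K,\qquad
w:=u\ \mbox{ on }Y\setminus\Int(K).$$
Pasting along these two closed sets shows that $w$ is continuous on $Z$.
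It also shows that $\exp(2\pi iw)$, which equals $1$ on $K$, is
continuous on $Y$.

Take $\theta$ as in Lemma~\ref{lem:log}. The functions $\theta$ on $P$
and $w-\theta$ on $Z$ are continuous and integer-valued, hence constant.
Their sum on $P\cap Z$ is $\varepsilon$.
\qed

\subsection{Proof of Proposition \ref{prop:parity}}

From $e=1-e\circ f$ on $C$ we obtain the following rule, for any
$T\subseteq C$:
\begin{equation}\label{eq:rule}
\mbox{if $e$ is continuous on $f(T)$, then $e$ is continuous on $T$.}
\end{equation}

\paragraph{Statement (1)}
The set $A_{0}=X\setminus C$ is open. The set $A_{1}$, made of the points
of $C$ whose image lies in $A_{0}$, is open in $C$ and misses
$\partial C$, so it is open in $X$ as well. Thus $e$ is continuous on
$A_{0}\cup A_{1}$, and by \eqref{eq:rule} on $A_{1}\cup A_{2}$. Now
$S:=A_{0}\cup A_{1}\cup A_{2}$ is covered by the relatively closed sets
$S\cap C=A_{1}\cup A_{2}$ and $S\setminus A_{1}$. Since $e=0$ on the
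latter, pasting applies.

\paragraph{Statement (2)}
Apply \eqref{eq:rule} to $T=A_{1}\cup A_{2}\cup A_{3}$, whose image lies
in $S$.

\paragraph{Statement (3)}
By \eqref{eq:layers} we have
$C\cap f(C)\subseteq A_{1}\cup A_{2}\cup A_{3}$, so $e$ is continuous on
$C\cap f(C)$. This set contains $f(\partial C)$, so by \eqref{eq:rule}
$e$ is continuous on $\partial C$.
\qed

\subsection{Proof of Theorem \ref{thm:maps}}

Put $k:=\iter(f,C,X)$.

\paragraph{Statement (1)}
Every point of $\partial C$ belongs to $C_{2}$.

\paragraph{Statement (2)}
If $k\leq2$, then $e$ is continuous on $X=A_{0}\cup A_{1}\cup A_{2}$ by
Proposition~\ref{prop:parity}. It takes different values on $A_{0}$ and
$A_{1}$, so $X$ is disconnected.

\paragraph{Statement (3)}
We already know that $k\geq3$. If $k=3$, then $e$ is continuous on
$C=A_{1}\cup A_{2}\cup A_{3}$. It takes different values on $A_{1}$ and
$A_{2}$, so $C$ is disconnected.

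\paragraph{Statement (4)}
We already know that $k\geq4$. If $k=4$, then by
Proposition~\ref{prop:parity}(3) we may apply Lemma~\ref{lem:key} with
$$Y=X,\qquad K=P=C,\qquad Z=f(C),\qquad \varepsilon=e|_{C}.$$
So $e$ is constant on $C\cap f(C)$. But by \eqref{eq:layers} this set
meets both $A_{1}$ and $A_{2}$, a contradiction.

\paragraph{Statement (5)}
Here we follow~\cite{GS}. Pasting the given retraction with the identity
of $C$, we obtain a continuous $r:X\to C$ with
$r(X\setminus C)\subseteq\partial C$. Let $x$ be a fixed point of
$r\circ f$. If $f(x)\notin C$, then $x=r(f(x))\in\partial C$, contrary to
$f(\partial C)\subseteq C$. So $f(x)\in C$, and $f(x)=r(f(x))=x$.
\qed

\subsection{Proof of Theorem \ref{thm:homot}}

Suppose that $\iter(f,C,X)\leq4$, so that $e$ is continuous on
$C\cap f(C)$ and on $\partial C$.
\medskip

\emph{Step 1}. We find a path $\gamma:[0,1]\to C$ joining two points
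$x,y\in\partial C$ of opposite parity.

For $a\in A_{1}$ the path $\Phi(a,\cdot)$ goes from $C$ to
$X\setminus C$, so $\partial C$ is nonempty. Fix $x\in\partial C$. Then
$\alpha:=\Phi(x,\cdot)$ is a path in $C$ from $x$ to $f(x)$, and
$\beta:=f\circ\alpha$ is a path in $f(C)$ from $f(x)$ to $f(f(x))$. Let
$t_{0}\in[0,1]$ be the largest number with $\beta([0,t_{0}])\subseteq C$,
and put $y:=\beta(t_{0})$. Since $e$ is continuous on $C\cap f(C)$, we
have $e(y)=e(f(x))\neq e(x)$. As $e(f(f(x)))\neq e(f(x))$, it follows
that $t_{0}<1$, whence $y\in\partial C$. Take for $\gamma$ the path
$\alpha$ followed by $\beta|_{[0,t_{0}]}$.
\medskip

\emph{Step 2}. On $Y:=[0,1]^{2}$ define $G(s,t):=\Phi(\gamma(s),t)$, and
put $K:=G^{-1}(C)$ and $\varepsilon:=e\circ G|_{K}$. Let $Z$ be the side
$t=1$, and let $P$ be the union of the other three sides. Then
$$P\subseteq K,\qquad G(\partial K)\subseteq\partial C,\qquad
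G(K\cap Z)\subseteq C\cap f(C),$$
by the properties of $\Phi$ and the continuity of $G$. So
Lemma~\ref{lem:key} applies and gives $\varepsilon(0,1)=\varepsilon(1,1)$.
This reads $e(f(x))=e(f(y))$, that is $e(x)=e(y)$, contrary to Step~1.
\qed

\subsection{Proof of Theorem \ref{thm:corr}}

Under (Bdr-w) we have $\partial C\subseteq C_{2}$, which gives
statement~(1). For the other statements, assume (usc) and (Conn).

Let $T\subseteq C$, and let $h:f(T)\to\{0,1\}$ be continuous. By (Conn),
$h$ takes a single value $\hat h(x)$ on $f(x)$ for each $x\in T$. For
$j=0,1$ choose an open $U_{j}\subseteq X$ with
$U_{j}\cap f(T)=h^{-1}(j)$. Then
$\hat h^{-1}(j)=\{x\in T:\ f(x)\subseteq U_{j}\}$ is open in $T$ by
(usc), so $\hat h$ is continuous. This has two consequences.
\begin{itemize}
\item If $C$ is connected, so is $f(C)$. Indeed, for $T=C$ every
$\hat h$ is constant, and hence so is every $h$.
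\item Rule \eqref{eq:rule} holds. Indeed, for $h=e|_{f(T)}$ we have
$\hat h=1-e$ on $T$, because $f(x)$ meets $A_{n}$ when $x\in A_{n+1}$.
\end{itemize}

Also, $A_{1}=\{x\in C:\ f(x)\subseteq A_{0}\}$ is open in $C$ by (usc),
and misses $\partial C$ by (Bdr-w). With these facts, \eqref{eq:layers},
and the inclusions $f(A_{n+1})\subseteq A_{0}\cup\dots\cup A_{n}$, the
proofs of Proposition~\ref{prop:parity} and of statements (2)--(4) of
Theorem~\ref{thm:maps} apply without change. Condition (Bdr-s) is needed
only for the inclusion $f(\partial C)\subseteq C\cap f(C)$ in
Proposition~\ref{prop:parity}(3), and therefore only for statement~(4).
\qed

\section{Examples}\label{sec:examples}

All the finite bounds above are attained, as shown in
\cite[Section~4]{GS}. We add a five-point version of Wiandt's example,
which shows that normality cannot be deleted from
Theorem~\ref{thm:maps}(4).

\begin{ex}\rm
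Give $X:=\{0,1,2,3,4\}$ the topology in which the smallest neighborhoods
of the five points are
$$U_{0}=\{0\},\quad U_{1}=\{1\},\quad U_{2}=\{0,2\},\quad
U_{3}=\{0,1,3\},\quad U_{4}=\{0,1,2,4\}.$$
Let $C:=\{1,2,3,4\}$ and $f(n):=n-1$. Then $C$ is closed, $f$ is
continuous because $f(U_{n}\cap C)\subseteq U_{n-1}$, and $f$ sends
$\partial C=\{2,3,4\}$ into $C$. The pairs $\{3,1\}$, $\{1,4\}$,
$\{4,2\}$, $\{2,0\}$ are connected, and so $C$ and $X$ are connected.

The cover $\{U_{3},U_{4}\}$ refines every open cover, and both its
members contain $0$. So if $\varphi(x,y)+\varphi(y,z)=\varphi(x,z)$
locally, then $\varphi(x,y)=\varphi(0,y)-\varphi(0,x)$ locally. Thus
$\CH^{1}(X)=0$, and yet $\iter(f,C,X)=4$.
\end{ex}

\section{Open problems}\label{sec:open}

Gobbino and Simon ask for the weakest hypotheses under which their
splitting lemma holds \cite[Lemma~3.3 and Open Problem~6.4]{GS}, and
suspect that local connectedness is superfluous. The proof of
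Lemma~\ref{lem:key} confirms this suspicion. Let $Y$ be normal with
$\CH^{1}(Y)=0$, let $U$ be open with connected complement $K$, and let
$\partial U$ be the disjoint union of closed sets $B_{0}$ and $B_{1}$.
Construct $w$ and $\theta$ as in that proof, with $\varepsilon$ the
indicator function of $B_{1}$. Subtracting an integer, we may assume that
$\theta=0$ on $K$. Then $w-\theta$ is continuous and integer-valued on
$U\cup\partial U$, and equals $j$ on $B_{j}$. The conditions
$w-\theta\leq0$ and $w-\theta\geq1$ split $U$ into two open sets whose
boundaries lie in $B_{0}$ and $B_{1}$, respectively, as required. We do
not claim that these hypotheses are minimal.

Our argument does not decide whether a sixth iteration always exists when
$C$ is a compact connected subset of $X=\R^{n}$
\cite[Open Problem~6.3]{GS}.

\begin{thebibliography}{9}

\bibitem{borsuk}
\textsc{K.\ Borsuk}, Quelques th\'eor\`emes sur les ensembles
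unicoh\'erents, \emph{Fund.\ Math.} \textbf{17} (1931), 171--209.

\bibitem{bru}
\textsc{N.\ Bruschlinsky}, Stetige Abbildungen und Bettische Gruppen der
Dimensionszahlen 1 und 3, \emph{Math.\ Ann.} \textbf{109} (1934),
525--537.

\bibitem{cech}
\textsc{E.\ \v{C}ech}, \emph{Point Sets}, Academia, Prague, 1969.

\bibitem{eilenberg}
\textsc{S.\ Eilenberg}, Transformations continues en circonf\'erence et
la topologie du plan, \emph{Fund.\ Math.} \textbf{26} (1936), 61--112.

\bibitem{GS}
\textsc{M.\ Gobbino, R.\ S.\ Simon}, How many times can a function be
iterated?, \emph{J.\ Difference Equ.\ Appl.} \textbf{19} (2013),
332--354. Statement numbers refer to arXiv:0901.3230.

\bibitem{huber}
\textsc{P.\ J.\ Huber}, Homotopical cohomology and \v{C}ech cohomology,
\emph{Math.\ Ann.} \textbf{144} (1961), 73--76.

\bibitem{kelley}
\textsc{J.\ L.\ Kelley}, \emph{General Topology}, Van Nostrand, New York,
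1955.

\bibitem{spanier}
\textsc{E.\ H.\ Spanier}, \emph{Algebraic Topology}, McGraw-Hill, New
York, 1966.

\end{thebibliography}

\end{document}
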